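\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\eps{\varepsilon}
\def\tT{\tilde T}
\def\Tr{{\rm Tr}\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Persistence of hidden coherent solitons over algebraically long times\\ in the three-dimensional Schr\"odinger-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-gravitating incoherent wave structure can carry a hidden soliton, whose density is comparable to that of the surrounding speckle. The existing theory of this state rests on a closure of the moment equations and on a formal expansion in the ratio $\eps$ of the soliton radius to the radius of the structure. It leaves the long-time stability of the soliton open. We study the full Schr\"odinger-Poisson equation in three dimensions, with no closure and no cut-off. The initial state is a coherent profile plus one realization of a Gaussian random polytropic halo. We prove that, with probability at least $1-e^{-1/\eps}$, the coherent component obeys the effective trapped Schr\"odinger-Poisson equation, up to a vanishing force, for almost $\eps^{-1/12}$ dynamical times. Throughout this interval the coarse-grained halo is stationary, and a ground-state soliton of any fixed mass remains close to a ground state moving on its predicted elliptic orbit. The main tool is a self-averaging estimate that holds simultaneously for a large family of time-dependent potentials, and therefore also for the potential that the random wave itself creates.
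\end{abstract}

\maketitle

\section{Introduction}

Coherent structures and random fluctuations coexist in strongly nonlinear wave systems. With a local focusing nonlinearity, the usual outcome is a large soliton that stands above a weak turbulent background \cite{zakharov88}. A similar picture emerges from simulations of the Schr\"odinger-Poisson equation (SPE) for fuzzy dark matter, where a dense core forms inside a granular halo \cite{schive14,levkov18,mocz18}.

Garnier, Baudin, Fusaro and Picozzi found a different regime \cite{GBFP1,GBFP2}. There the soliton is no denser than the incoherent structure (IS) around it, and it is detected in the spectrogram. If the soliton radius is one, the IS has radius $1/\eps$ and correlation length $\eps$, with $\eps\ll1$. These authors close the moment equations by assuming that the gravitational potential is self-averaging. A multi-scale expansion then yields a Vlasov-Poisson equation (VPE) for the IS and an effective SPE with a parabolic trap for the soliton. Their simulations reach this regime in one dimension, and they single out the long-time stability of the soliton as a difficult open problem \cite[Sec.~IV\,B]{GBFP2}. The difficulty is that the closure discards density fluctuations that are as large as the soliton itself.

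Related results do not control these fluctuations. Chan, Sibiryakov and Xue \cite{CSX} showed by a perturbative kinetic calculation and by simulations that a light soliton eventually evaporates in a homogeneous gas. Their gas has no mean gravitational field, and its distribution is held fixed in the calculation. Cao and Carles \cite{CaoCarles} justified the same envelope equation for a wave packet in a prescribed smooth potential, with no random background, up to times of order $\log(1/\eps)$. The derivations of the VPE in Refs.~\cite{LionsPaul,LS} and the studies of quantum polytropes in Refs.~\cite{ADS,CHS} concern mixed states, from which the speckle is absent by construction.

In this article we treat a single realization of the full three-dimensional SPE. We derive the effective SPE with an error bound, and we prove that the hidden soliton is stable up to time $\eps^{-1/12+\eta}$ for any small $\eta>0$. To our knowledge, neither statement had been proved even on a fixed time interval. To reach an algebraic time we must avoid every estimate that grows exponentially. We therefore replace the closure hypothesis by a self-averaging theorem that is uniform in the potential (Sec.~\ref{sec:avg}), and we control the IS and the soliton by two separate energy functionals (Secs.~\ref{sec:IS} and \ref{sec:sol}).

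\section{Schr\"odinger-Poisson equation with a random halo}

\subsection{Model in three spatial dimensions}

We consider in $\mathbb R^3$
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+V\psi,\qquad V=-G*|\psi|^2,\qquad G(x)=\frac1{4\pi|x|}.
\label{spe}
\end{equation}
This is the model of Ref.~\cite{GBFP2} with $\alpha=1$ and $\gamma=1/(4\pi)$. It is globally well posed in $H^1$ \cite{GV}. We set $R=1/\eps$ and $s_\pm=\max(\pm s,0)$.

\subsection{Initial state and separation of scales}

As in Ref.~\cite{GBFP2}, the IS is a polytrope. Fix $7/2\le p<5$ and let $w$ be the radial solution of the Emden equation
\begin{equation}
-\nabla^2w=w_+^p,\qquad w(0)=1 .
\end{equation}
The function $w$ is radially decreasing, positive on a ball $B$ and harmonic outside it, and it tends to a limit $w_\infty<0$. Its derivatives up to order four are bounded. The density and the potential of the IS are
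\begin{equation}
N_0(x)=w_+^p(x/R),\qquad V_0=-G*N_0=-R^2\,[w(x/R)-w_\infty].
\end{equation}
The trap $V_R=V_0-V_0(0)$ satisfies
\begin{equation}
V_R\ge c\min(|x|^2,R^2),\qquad \Big|V_R-\frac{|x|^2}6\Big|\le \frac{C|x|^3}R,\qquad \Big|\nabla V_R-\frac x3\Big|\le \frac{C|x|^2}R .
\label{trap}
\end{equation}

Let $\kappa=p-1/2$, $g(E)=c_pE_-^\kappa$ and $f=-g'$, where $c_p$ is fixed by
\begin{equation}
(2\pi)^{-3}\int g(|k|^2/2-s)\,dk=s_+^{p+1}/(p+1).
\label{norm}
\end{equation}
Then $R^{-3}f\big(|k|^2/(2R^2)-w(x/R)\big)$ is a stationary solution of the VPE with density $N_0$. We realize it as a random superposition of bound states, as is customary for wave halos \cite{Lin18,Yavetz22}. If $(E_j,\varphi_j)$ are the orthonormal eigenpairs of $H_0=-\frac12\nabla^2-R^2w(x/R)$, we take
\begin{equation}
\psi(0)=A_0+\phi_0,\qquad \phi_0=\sum_{E_j<0}\big[R^{-3}f(E_j/R^2)\big]^{1/2}\zeta_j\,\varphi_j .
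\label{data}
\end{equation}
The $\zeta_j$ are independent standard complex Gaussian variables. The profile $A_0\ne0$ does not depend on $\eps$, and we assume $A_0\in H^2$ and $|x|^2A_0\in L^2$. The IS thus has density of order one, radius of order $R$ and wavenumbers of order $R$. This is the hidden-soliton scaling of Refs.~\cite{GBFP1,GBFP2}.

The covariance of $\phi_0$ is $\Gamma_0=R^{-3}f(H_0/R^2)$. By the Cwikel-Lieb-Rozenblum bound the sum in (\ref{data}) has $O(R^6)$ terms, so that
\begin{equation}
\|\Gamma_0\|\le CR^{-3},\qquad \Tr\Gamma_0\le CR^3 .
\label{gamma0}
\end{equation}

\subsection{Notation}

We write $\|\cdot\|_q$ for the $L^q$ norm, and $X\lesssim Y$ for $X\le CY$ with $C$ independent of $R$ and of time. The filter $S_\lambda$ multiplies the Fourier transform by a fixed smooth radial function of $k/\lambda$ with values in $[0,1]$, equal to one for $|k|\le\lambda$ and to zero for $|k|\ge2\lambda$. We use two scales and two norms,
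\[
\Lambda=R^{1/2},\qquad\mu=R^{1/4},\qquad \|W\|_{\cal A}=(2\pi)^{-3}\!\int|\hat W|\,dk,\qquad \tn{\sigma}=\|\sigma\|_2+R^{-3/2}\|\sigma\|_1 .
\]
With $G_\lambda=(1-S_\lambda)G$ we have
\begin{align}
&\|G*\sigma\|_{\cal A}\lesssim R^{1/2}\tn\sigma,\quad \|S_\lambda G*\sigma\|_{\cal A}\lesssim\lambda\|\sigma\|_1,\quad \|S_\lambda\nabla G*\sigma\|_2\lesssim\lambda^{1/2}\|\sigma\|_1,\label{E1}\\
&\|\nabla G*\sigma\|_2\lesssim\|\sigma\|_{6/5},\quad\|\nabla G*\sigma\|_3\lesssim\|\sigma\|_{3/2},\quad\|\nabla G*\sigma\|_6\lesssim\|\sigma\|_2,\label{E2}\\
&\|G_\lambda\|_1\lesssim\lambda^{-2},\quad\|G_\lambda\|_2\lesssim\lambda^{-1/2},\quad\|\nabla G_\lambda\|_1\lesssim\lambda^{-1},\quad|G_\lambda|+|x||\nabla G_\lambda|\lesssim|x|^{-1}.\label{E3}
\end{align}
The first line follows from $\hat G=|k|^{-2}$, with a splitting at $|k|=1/R$ for its first bound. The second is the Hardy-Littlewood-Sobolev inequality, and the third follows by scaling. We also use the Bernstein, Sobolev and Hardy inequalities, and the inclusion $L^6\subset L^3+L^\infty$.

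The spectrogram of $\psi$ is $|\langle\chi_{x,k},\psi\rangle|^2$, where $\chi_{x,k}(y)=\pi^{-3/4}e^{ik\cdot y-|y-x|^2/2}$.

\section{Effective SPE for a single realization}

In our units the effective SPE of Refs.~\cite{GBFP1,GBFP2} and its energy read
\begin{align}
&i\partial_tA=-\tfrac12\nabla^2A+\tfrac16|x|^2A-(G*|A|^2)A,\qquad A(0)=A_0,\label{eff}\\
&{\cal E}(A)=\int\Big(\tfrac12|\nabla A|^2+\tfrac16|x|^2|A|^2-\tfrac12|A|^2\,G*|A|^2\Big)dx .
\end{align}
We define the coherent component $u$ of a given realization by propagating $A_0$ in the filtered true potential:
\begin{equation}
i\partial_tu=-\tfrac12\nabla^2u+(S_\mu V)u,\qquad u(0)=A_0 .
\label{defu}
\end{equation}
Its mass $M_S=\|A_0\|_2^2$ is constant. The filter serves only to define $u$, and $\psi$ solves the exact Eq.~(\ref{spe}).

\begin{theorem}\label{th1}
Let $0<\eta<1/12$. There are $\eps_0,C>0$, depending only on $p$, $\eta$ and $A_0$, with the following property. If $\eps\le\eps_0$ and $1\le T\le\eps^{-1/12+\eta}$, then with probability at least $1-e^{-1/\eps}$ the solution of (\ref{spe}), (\ref{data}) satisfies, for all $t\in[0,T]$:

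(i) The spectrogram shows only the coherent component:
$\sup_{x,k}|\langle\chi_{x,k},\psi-u\rangle|\le T\eps^{1/4-\eta}$.

(ii) The coarse-grained IS is stationary: $\|S_1(|\psi|^2-N_0)\|_2\le\eps^{-\eta}$, whereas $\|N_0\|_2$ is of order $\eps^{-3/2}$.

(iii) We have $\|u\|_{H^1}\le C$ and, for a real potential $\Upsilon$,
\begin{equation}
i\partial_tu=-\tfrac12\nabla^2u+\big(V_0-G*|u|^2+\Upsilon\big)u,\qquad\|\nabla\Upsilon\|_{L^3+L^\infty}\le T^2\eps^{1/4-\eta}.
\label{ueq}
\end{equation}

(iv) The solution $A$ of (\ref{eff}) satisfies $\inf_{\vartheta\in\mathbb R}\|u-e^{i\vartheta}A\|_2\le e^{CT}\eps^{1/4-\eta}$.
\end{theorem}

The profile $A_0$ is arbitrary, so the theorem includes the binary solitons of Ref.~\cite{GBFP1}. Only (iv) contains an exponential, because a general solution of (\ref{eff}) may be unstable. For ground states we obtain stability on the whole algebraic interval.

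Let ${\cal G}_M$ be the set of minimizers of $\cal E$ at mass $M>0$. It is nonempty, because the energy space of the harmonic oscillator embeds compactly in $L^2\cap L^{12/5}$. Its elements generate standing waves of (\ref{eff}). By their Euler-Lagrange equation they satisfy our hypotheses on $A_0$.

\begin{theorem}\label{th2}
Let $A_0(x)=Q(x-x_0)e^{ik_0\cdot x}$ with $Q\in{\cal G}_M$, and let $X(t)=x_0\cos(t/\sqrt3)+\sqrt3\,k_0\sin(t/\sqrt3)$. On the event of Theorem~\ref{th1} with $T=\eps^{-1/12+\eta}$, the center of mass of $u$ stays within $C\eps^{2\eta}$ of $X(t)$, and
\begin{equation}
\sup_{0\le t\le T}\ \inf_{Q'\in{\cal G}_M}\big\|u(t)-Q'(\cdot-X(t))\,e^{i\dot X(t)\cdot x}\big\|_{H^1}\le o(1).
\end{equation}
Here $o(1)$ is a deterministic quantity that tends to zero with $\eps$.
\end{theorem}

By Theorem~\ref{th1}(i), the spectrogram of the full field is then uniformly close to that of an orbiting ground state.

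In the proofs we set
\begin{equation}
\nu=\eta/3,\qquad\tT=TR^\nu\le R^{1/12-2\nu},\qquad\Theta=\tT R^{1/2}.
\end{equation}
We fix $\delta>0$ small compared with $\nu$, and we take $R$ large. The notation $X\prec Y$ means $X\lesssim R^{C\delta}Y$, where the $C$ in the exponent is a numerical constant.

\section{Self-averaging in a self-consistent potential}
\label{sec:avg}

\subsection{Uniform estimate}

A Gaussian field remains Gaussian in a deterministic potential, but the true potential depends on the $\zeta_j$. We handle this dependence by treating all the relevant potentials at once. Let $\cal W$ be the set of real potentials $W(t,x)$, piecewise continuous in $t\in[0,T]$ for the norm $\|\cdot\|_{\cal A}$, such that
\begin{equation}
\|W(t)\|_{\cal A}\le R^{1/2+\nu},\qquad\|\nabla W(t)\|_\infty\le R^{3/4},\qquad|\hat W(t,k)|\le R^4|k|^{-2}{\bf 1}_{|k|\le2\Lambda}.
\label{class}
\end{equation}
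Let $U_W(t)$ be the propagator of $\tilde H+W(t)$, where $\tilde H=-\frac12\nabla^2+S_\Lambda V_0$. We define
\begin{equation}
\phi=U_W\phi_0,\qquad\Gamma=U_W\Gamma_0U_W^*,\qquad N(x)=\Gamma(x,x),\qquad F=|\phi|^2-N .
\label{defF}
\end{equation}

\begin{proposition}\label{p1}
With probability at least $1-e^{-R}$, we have $\|\phi_0\|_2\lesssim R^{3/2}$, and the following holds for all $W\in\cal W$ and all $t\le T$. There is a decomposition $\phi=b+e$ such that
\begin{align}
&\|N\|_\infty+\|b\|_\infty\prec1,\qquad\|e\|_2\prec\tT/R,\qquad\|\nabla e\|_2\prec\tT,\label{Pa}\\
&\sup_{x,k}|\langle\chi_{x,k},\phi\rangle|\prec\tT/R,\qquad\|S_{8\mu}\phi\|_\infty+\|S_\mu F\|_\infty\prec\tT R^{-5/8},\label{Pb}\\
&\|S_\lambda F\|_2\prec\lambda^{3/2}+\Theta\min(\lambda,1/R)^{3/2}\qquad(\lambda\ge R^{-6}).\label{Pc}
\end{align}
\end{proposition}

The proof rests on two lemmas, established in Appendices~\ref{app:A} and \ref{app:B}. Let $P=R^{1+\delta}$, and let $\Pi$ be the projector on the modes with $E_j<0$.

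\begin{lemma}\label{l1}
For $W\in\cal W$ and $t\le T$, the operator $(1-S_P)U_W(t)\Pi$ maps $L^2$ into $L^2$, $H^1$ and $L^\infty$ with norms $O(R^{-6})$, $O(R^{-2})$ and $O(1)$, respectively.
\end{lemma}

\begin{lemma}\label{l2}
Let $J,J'$ be deterministic contractions of $L^2$. Set $\xi=S_PJ\phi_0$, $\xi'=S_PJ'\phi_0$ and $\tilde F=\xi\bar\xi'-\mathbb E\,\xi\bar\xi'$. Write $[Y]_m=(\mathbb E|Y|^m)^{1/m}$. There is a ball $\cal B$ of $L^\infty$, independent of $J$ and of radius $\prec1$, such that for all $m\ge\log R$ and $\lambda>0$,
\begin{align*}
&\big[{\rm dist}_{L^2}(\xi,{\cal B})\big]_m+\big[\sup\nolimits_{x,k}|\langle\chi_{x,k},\xi\rangle|\big]_m\prec\sqrt m\,R^{-3/2},\\
&\big[\|S_{8\mu}\xi\|_\infty\big]_m+\big[\|S_\mu\tilde F\|_\infty\big]_m\prec\sqrt m\,(\mu/R)^{3/2}+m(\mu/R)^3,\\
&\big[\|S_\lambda\tilde F\|_2\big]_m\prec\lambda^{3/2}(1+mR^{-3})+\sqrt m\,\min(\lambda,1/R)^{3/2}.
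\end{align*}
\end{lemma}

\subsection{The propagator as an average over kicks}

We write $U_W$ exactly as an average of products of about $\Theta^2$ elementary factors. Representations of this type are used in randomized quantum simulation \cite{Zhang,GD}. Their use here follows the idea of Maurey's empirical method \cite{Maurey}, which also underlies uniform bounds on random quadratic forms \cite{KMR}.

Call an atom any function $a(x)=\cos(k\cdot x+\theta)$ with $|k|\le2\Lambda$ and $\theta\in\{0,\pi/2,\pi,3\pi/2\}$. Let $\varpi$ be the probability measure on atoms that is uniform in $\theta$ and has density proportional to $|k|^{-2}$. Then $\int a\,d\varpi=0$.

Split ${\rm Re}\,\hat W$ and ${\rm Im}\,\hat W$ into their positive and negative parts. This expresses $W(t)$ as a positive combination of atoms, of total weight at most $\sqrt2\|W(t)\|_{\cal A}$. After adding a multiple of $\varpi$ we obtain probability measures $\varpi_t$ such that
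\begin{equation}
W(t)=\frac{2\Theta}T\int a\,d\varpi_t(a),\qquad\varpi_t\le R^5\varpi .
\label{dom}
\end{equation}
The inequality follows from the last condition in (\ref{class}).

Set $\beta=2\Theta^2/T$ and $\beta'=\beta\sqrt{1+\Theta^{-2}}$. Multiplication by $K_a=(1-ia/\Theta)/\sqrt{1+\Theta^{-2}}$ is a contraction, and $-iW(t)=\beta'\int K_a\,d\varpi_t-\beta$. The Dyson series therefore gives
\begin{equation}
U_W(t)=e^{(\beta'-\beta)t}\,{\bf E}_W[J],\qquad J=e^{-i(t-t_n)\tilde H}K_{a_n}\cdots e^{-i(t_2-t_1)\tilde H}K_{a_1}e^{-it_1\tilde H}.
\label{kicks}
\end{equation}
Under ${\bf E}_W$, the times $t_1<\dots<t_n$ form a Poisson process of rate $\beta'$ on $[0,t]$. Given these times, the $a_j$ are independent with laws $\varpi_{t_j}$. We have $0\le(\beta'-\beta)t\le1$ and ${\bf E}_W[n]\le3\Theta^2$.

\subsection{Proof of Proposition~\ref{p1}}

Fix $t$ and two integers $n,n'\ge0$. Consider the reference law for the pair $(J,J')$ in which there are $n$ and $n'$ kicks, at uniform times, with all atoms drawn independently from $\varpi$. This law does not depend on $W$.

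Let $Y(J,J',\zeta)$ be one of the quantities in Lemma~\ref{l2}, and let $y(m)$ be the bound given there for $[Y]_m$. Choose
\[
m=(n+n'+R)\log R ,
\]
and let $\bar Y(\zeta)$ be the $L^m$ norm of $Y$ under the reference law. Fubini's theorem gives $[\bar Y]_m\le y(m)$. By Markov's inequality, $\bar Y\le3y(m)$ outside an event of probability at most $R^{-(n+n'+R)}$.

We take the union of these events over all $n,n'$, over the quantities $Y$ with dyadic $\lambda\in[R^{-6},R^2]$, and over a time grid of spacing $R^{-C}$. We add the event that $\|\phi_0\|_2>CR^{3/2}$, whose probability is at most $e^{-cR^6}$ by (\ref{gamma0}) and Gaussian concentration. The total probability is less than $e^{-R}$.

Now fix $\zeta$ outside this union and take any $W\in\cal W$. Draw $J$ and $J'$ independently as in (\ref{kicks}). Given $n,n'$, their law has density at most $R^{5(n+n')}$ with respect to the reference law, by (\ref{dom}). H\"older's inequality yields
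\begin{equation}
{\bf E}_W[Y\,|\,n,n']\le R^{5(n+n')/m}\,\bar Y\le3e^5\,y(m).
\end{equation}
The function $y$ is concave, and ${\bf E}_W[m]\lesssim\Theta^2\log R$. Hence ${\bf E}_W[Y]\prec y(\Theta^2)$.

By (\ref{kicks}), $S_P\phi$ is a bounded multiple of ${\bf E}_W[\xi]$. Likewise $|S_P\phi|^2-(S_P\Gamma S_P)(x,x)$ is a bounded multiple of ${\bf E}_W[\tilde F]$. Each $Y$ is a convex function of $\xi$ or $\tilde F$. Jensen's inequality thus gives the bounds on $b$ and $\|e\|_2$, as well as (\ref{Pb}) and (\ref{Pc}), for these filtered quantities. Replacing $b,e$ by $S_{2P}b,S_{2P}e$ gives the bound on $\nabla e$. Moreover $(S_P\Gamma S_P)(x,x)\lesssim\|\Gamma_0\|P^3\prec1$.

The other values of $\lambda$ follow from the dyadic ones, since the filtered fluctuation has no wavenumbers above $4P$. The filtered quantities are Lipschitz in $t$ with constants polynomial in $R$, uniformly in $W$, so the bounds extend from the grid to $[0,T]$.

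It remains to remove the filter by Lemma~\ref{l1}. The tail $(1-S_P)\phi$ is $O(R^{-9/2})$ in $L^2$ and $O(R^{-1/2})$ in $H^1$, and we include it in $e$. Removing the filter changes $F$ by $O(R^{-3})$ in $L^1$, and $\sqrt N$ by $O(R^{-3/2})$ in $L^\infty$. By Bernstein's inequality these errors are within the stated bounds. \hfill$\square$

\subsection{Potential of the fluctuations}

Proposition~\ref{p1} implies
\begin{equation}
\begin{aligned}
&\|S_\Lambda G*F\|_{\cal A}\prec R^{1/2},&&\|S_\Lambda\nabla G*F\|_2\prec R^{1/4},\\
&\|G_\Lambda*F\|_2\prec R^{-1/4},&&\|S_\mu\nabla G*F\|_{L^3+L^\infty}\prec R^{-1/4}.
\end{aligned}
\label{Fb}
\end{equation}
Indeed, a dyadic shell $|k|\sim\lambda$ contributes $\lambda^{-1/2}$, $\lambda^{-1}$ and $\lambda^{-2}$ times $\|S_\lambda F\|_2$ to the first three norms. We sum these contributions with (\ref{Pc}), and use $\|F\|_1\lesssim R^3$ for $|k|\lesssim R^{-6}$. For the last norm we split at $\lambda=R^{-1/6}$. The low part is $\prec R^{-1/4}$ in $L^6$ by (\ref{E2}) and (\ref{Pc}). The high part is $\prec R^{1/6}\tT R^{-5/8}$ in $L^\infty$ by (\ref{E3}) and (\ref{Pb}).

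\section{Stability of the incoherent localized structure}
\label{sec:IS}

\subsection{Response to a weak external field}

This section is deterministic. We use the variable $y=x/R$ and the parameter $h=R^{-2}$, so that $H_0/R^2$ becomes $H=-\frac{h^2}2\nabla^2-w$. To a finite-rank operator $D\ge0$ with range in $H^2$ we associate the density $\varrho(y)=h^3D(y,y)$ and the current $j(y)=h^4\,{\rm Im}\,\nabla_1D(y,y)$. We set $\varrho_z=w_+^p(\cdot-z)$ and $M_0=\int\varrho_0$.

\begin{proposition}\label{p2}
Let $D(0)=f(H)$ and
\begin{equation}
ih\,\partial_tD=\big[-\tfrac{h^2}2\nabla^2-G*\varrho+\Psi,\,D\big]
\label{hartree}
\end{equation}
on $[0,\tau]\subset[0,T]$, where $\Psi$ is real, bounded and Lipschitz in $y$. Assume that $\|\varrho\|_\infty\le K$ with $K\ge1$, and that $\|\nabla\Psi\|_2\le s$. Put $d=h+K^{1/2}Ts$. If $K^{1/2}Td$ is smaller than a constant depending only on $p$, there is $z(t)$ such that
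\begin{equation}
|z|\lesssim Td,\qquad\|\varrho-\varrho_z\|_1+\|\varrho-\varrho_z\|_2\lesssim K^{1/2}d\qquad\mbox{on }[0,\tau].
\end{equation}
\end{proposition}

The proof is a quantitative form of the energy-Casimir method \cite{GuoRein,LMR}. See Refs.~\cite{ADS,CHS} for its use with mixed quantum states.

\subsection{Energy-Casimir deficit}

Let $Z(v)=\int v_+^{p+1}/(p+1)$. Laptev and Weidl \cite{LW} proved that the Lieb-Thirring inequality holds with the classical constant for $\kappa\ge3/2$. With the normalization (\ref{norm}) it reads
\begin{equation}
h^3\,\Tr g\big(-\tfrac{h^2}2\nabla^2-v\big)\le Z(v).
\label{LT}
\end{equation}
Define $c(n)=\sup_E[-nE-g(E)]$, the Casimir ${\cal C}=h^3\Tr c(D)$, and the deficit
\begin{equation}
{\cal D}_0=h^3\Tr(HD)+{\cal C}+Z(w).
\end{equation}
We define ${\cal D}_z$ in the same way with $w(\cdot-z)$ in place of $w$.

By homogeneity, $nE+(1+\theta)c(n)\ge-(1+\theta)^{1-\kappa}g(E)$ for $\theta>-1$. Apply this in an eigenbasis of $D$, with $E$ the diagonal element of $H-v$. Jensen's inequality and (\ref{LT}) then give, for every bounded real $v$,
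\begin{equation}
{\cal D}_0\ge\int v\varrho-\theta\,{\cal C}+Z(w)-(1+\theta)^{1-\kappa}Z(w+v).
\label{dual}
\end{equation}
We draw three consequences.

First, take $\theta=0$ and $v=\varrho^{1/p}-w$. The convexity of $\varrho^{1+1/p}$ on $[0,K]$ gives, after translation,
\begin{equation}
{\cal D}_z\ge\frac{\|\varrho-\varrho_z\|_2^2}{2pK}+\int w_-(y-z)\,\varrho\,dy .
\label{dens}
\end{equation}
The last term controls the mass outside $z+2B$. Hence $\|\varrho-\varrho_z\|_1+\|\varrho-\varrho_z\|_2\lesssim(K{\cal D}_z)^{1/2}$ when ${\cal D}_z\le1$.

Second, let $\omega(y)$ be real and Lipschitz. Conjugating $D$ by $e^{i\theta\omega/h}$ adds $\theta\int j\cdot\nabla\omega+\frac{\theta^2}2\int\varrho|\nabla\omega|^2$ to the deficit. The deficit remains nonnegative for every real $\theta$, so
\begin{equation}
\Big|\int j\cdot\nabla\omega\Big|^2\le2{\cal D}_z\int\varrho|\nabla\omega|^2 .
\label{cur}
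\end{equation}

Third, let $a_z=G*(\varrho-\varrho_z)$ and ${\cal F}={\cal D}_z-\frac12\|\nabla a_z\|_2^2$. Since $w=G*\varrho_0+w_\infty$, we have
\begin{equation}
{\cal F}=h^3\Tr\big(-\tfrac{h^2}2\nabla^2D\big)-\tfrac12\int\varrho\,G*\varrho-w_\infty\int\varrho+{\cal C}+{\rm const},
\label{free}
\end{equation}
which does not depend on $z$. Put $\delta M=\int\varrho-M_0$ and $\delta{\cal C}={\cal C}-(\kappa-1)Z(w)$. Fix a smooth compactly supported vector field $\ell$ with $\ell(y)=y$ on $3B$.

\begin{lemma}\label{l3}
Let $z=M_0^{-1}\int\ell\varrho$. If $|z|$ and $\|\nabla a_z\|_2$ are small enough, then ${\cal D}_z\le C_1{\cal F}+C_2(\delta M^2+\delta{\cal C}^2)$. The threshold and the constants $C_1,C_2>0$ do not depend on $h$.
\end{lemma}

\begin{lemma}\label{l4}
For $D=f(H)$ we have ${\cal D}_0+\delta M^2+\delta{\cal C}^2\lesssim h^2$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:C} and \ref{app:D}.

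\subsection{Proof of Proposition~\ref{p2}}

Take $z(t)$ as in Lemma~\ref{l3}. By symmetry, $z$ and $\int j$ vanish at $t=0$. By Lemma~\ref{l4}, (\ref{dens}) and (\ref{E2}), the smallness conditions of Lemma~\ref{l3} hold initially. Consider an interval on which they continue to hold.

The evolution is unitary, so $\delta M$ and $\delta\cal C$ are constant. Equations (\ref{hartree}), (\ref{free}) and (\ref{cur}) give
\[
|\dot{\cal F}|=\Big|\int j\cdot\nabla\Psi\Big|\le s\,(2K{\cal D}_z)^{1/2}.
\]
By Lemmas~\ref{l3} and \ref{l4}, $\sup{\cal D}_z\lesssim h^2+K^{1/2}Ts\,\sup{\cal D}_z^{1/2}$. Therefore ${\cal D}_z\lesssim d^2$.

Next, $\frac d{dt}\int j=-\int\varrho\nabla\Psi$, so $|\int j|\lesssim K^{1/2}Ts\le d$. The continuity equation gives
\[
M_0\dot z_i=\int j_i+\int j\cdot\nabla(\ell_i-y_i).
\]
The last gradient vanishes on $3B$, so by (\ref{cur}) and (\ref{dens}) the last term is $O({\cal D}_z)$. Thus $|z|\lesssim Td$.

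Finally, (\ref{dens}) gives the claimed bound on $\varrho-\varrho_z$, and (\ref{E2}) gives $\|\nabla a_z\|_2\lesssim K^{1/2}d$. The smallness conditions are thereby improved, and by continuity they hold on all of $[0,\tau]$. \hfill$\square$

\section{Stabilization of the coherent soliton over algebraic times}
\label{sec:sol}

\subsection{Decomposition of the exact solution}

We work on the event of Proposition~\ref{p1}. Define $\phi$, $\Gamma$, $N$ and $F$ by (\ref{defF}) with the self-consistent choice
\[
W=S_\Lambda(V-V_0)=-S_\Lambda G*(|\psi|^2-N_0),
\]
and set $r=\psi-u-\phi$. Then $r(0)=0$ and
\begin{equation}
i\partial_tr=\big(-\tfrac12\nabla^2+V\big)r-(G_\mu*|\psi|^2)\,u-(G_\Lambda*|\psi|^2)\,\phi .
\label{req}
\end{equation}
The last condition in (\ref{class}) holds by conservation of mass. Suppose that on $[0,\tau]\subset[0,T]$ the other two conditions hold, together with
\begin{equation}
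\|r\|_2\le\tT R^{-1/4},\qquad\tn{N-N_0}\le1,\qquad\|u\|_{H^1}\le K_0 .
\label{boot}
\end{equation}
Here $K_0$ is a large constant that depends only on $p$ and $A_0$. Proposition~\ref{p1} then applies on $[0,\tau]$, with $W$ extended by zero. We shall improve each of these five bounds by at least a factor two.

The same estimates establish the five bounds at $t=0$, where Proposition~\ref{p1} needs no assumption on $W$, and where Lemma~\ref{l4} and (\ref{dens}) control $N-N_0$. By continuity the bounds will therefore hold on $[0,T]$.

We shall use $|\psi|^2\lesssim|b|^2+|u|^2+|e|^2+|r|^2$ and
\begin{equation}
|\psi|^2=N+F+\sigma_1+\sigma_2,\qquad\sigma_1=2{\rm Re}\,\bar b(u+r),\qquad\sigma_2=2{\rm Re}\,\bar e(u+r)+|u+r|^2 .
\label{split}
\end{equation}
Since $\|b\|_2\lesssim R^{3/2}$, we have $\tn{\sigma_1}\prec1$. Also $\|\sigma_2\|_1\lesssim1$. Finally, $\frac d{dt}\|xu\|_2\le\|\nabla u\|_2$ gives $\|xu\|_2\lesssim T$.

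\subsection{The potential and the remainder}

By (\ref{split}), (\ref{E1}) and (\ref{Fb}), we have $\|W\|_{\cal A}\prec R^{1/2}$.

For the gradient, first $\|\nabla S_1W\|_\infty\le2\|W\|_{\cal A}$. The remaining kernel $\nabla(S_\Lambda-S_1)G$ has bounded $L^1$ norm and is $O(\min(|x|^{-2},\Lambda^2))$. We use its $L^1$ norm for $|b|^2+N_0$, Hardy's inequality for $|u|^2+|e|^2$, and its supremum for $|r|^2$. This gives
\[
\|\nabla W\|_\infty\prec R^{1/2}+\tT^2+\Lambda^2\|r\|_2^2\lesssim R^{2/3}.
\]
Both conditions on $W$ are improved.

We turn to $r$. For any $v\in H^1$, (\ref{E3}) implies
\begin{equation}
\|(G_\lambda*|\psi|^2)\,v\|_2\prec\big(\lambda^{-2}\tT^2+\|r\|_2^2\big)\|v\|_{H^1}.
\end{equation}
Here we put $|b|^2$ in $L^\infty$ and $|u|^2+|e|^2$ in $L^3$, and we apply the Minkowski and Hardy inequalities to the term $|r|^2$. For $(\lambda,v)=(\mu,u)$ and for $(\lambda,v)=(\Lambda,e)$, the right side is $\prec\tT^3R^{-1/2}\le R^{-1/4}$.

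The remaining source in (\ref{req}) is $(G_\Lambda*|\psi|^2)b$. By (\ref{split}) and (\ref{E3}),
\[
\|G_\Lambda*|\psi|^2\|_2\prec\Lambda^{-3}\|\nabla N_0\|_2+\|G_\Lambda*F\|_2+\Lambda^{-2}\tT^2+\Lambda^{-1/2}\|r\|_2^2\prec R^{-1/4},
\]
where we used $\|\nabla N_0\|_2\lesssim R^{1/2}$ and (\ref{Fb}). Since $V$ is real, (\ref{req}) yields the improved bound
\begin{equation}
\|r\|_2\prec TR^{-1/4}.
\label{rb}
\end{equation}

\subsection{The incoherent structure}

In the variable $y=x/R$, the operator $D=R^3\Gamma$ has density $\varrho(y)=N(Ry)$. It solves (\ref{hartree}) with
\[
\Psi(y)=-R^{-2}\big[G*(S_\Lambda|\psi|^2-N)\big](Ry).
\]
The source is
\[
S_\Lambda|\psi|^2-N=(S_\Lambda-1)N+S_\Lambda F+S_\Lambda|u+r|^2+2S_\Lambda{\rm Re}\,\bar\phi(u+r).
\]
We estimate the $L^2$ norm of the field of each term. The first contributes at most $C(\Lambda^{-1}+\Lambda^{-2}\|\nabla N_0\|_2)\lesssim1$. The next two contribute $\prec R^{1/4}$, by (\ref{Fb}) and (\ref{E1}). For the last we use (\ref{E2}). Interpolation in (\ref{Pa}) gives $\|\phi\|_3\prec R$ and $\|\phi\|_6\prec R^{1/2}$, while $\|u\|_{3/2}\lesssim\|(1+|x|)u\|_2\lesssim T$. Hence
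\[
\|\bar\phi(u+r)\|_{6/5}\le\|\phi\|_6\|u\|_{3/2}+\|\phi\|_3\|r\|_2\prec\tT R^{3/4}.
\]
The change of variable multiplies the norm of the field by $R^{-5/2}$, so $\|\nabla\Psi\|_2\prec\tT R^{-7/4}$.

Proposition~\ref{p2} therefore applies with $K\prec1$ and $d\prec\tT^2R^{-7/4}$. In the variable $x$ it gives
\begin{equation}
\tn{N-N_0(\cdot-Rz)}\prec\tT^2R^{-1/4},\qquad R|z|\prec\tT^3R^{-3/4}.
\label{Nb}
\end{equation}
Since $\tn{N_0(\cdot-Rz)-N_0}\lesssim R^{3/2}|z|$, we obtain the improved bound $\tn{N-N_0}\prec\tT^3R^{-1/4}\le R^{-6\nu}$.

\subsection{The force on the soliton}

Equation (\ref{defu}) takes the form (\ref{ueq}) with
\begin{equation}
\Upsilon=(S_\mu-1)V_0+G_\mu*|u|^2-S_\mu G*\Big[N-N_0+F+2{\rm Re}(\bar\phi+\bar u)r+|r|^2+2{\rm Re}\,\bar\phi u\Big].
\end{equation}
We bound the gradient of each term in $L^3+L^\infty$. By (\ref{E2}), it suffices to bound a source in $L^2$ or in $L^{3/2}$.

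(a) The first two terms contribute $O(\mu^{-1})$, because $\|\nabla^2V_0\|_\infty\lesssim1$ and $\|u\|_6\lesssim1$.

(b) The source $N-N_0(\cdot-Rz)$ is controlled by (\ref{Nb}). The translation of $N_0$ produces a force $O(R|z|)$ in $L^\infty$. The source $F$ is controlled by (\ref{Fb}).

(c) For the terms containing $r$, we have $\|\bar br\|_2\prec\tT R^{-1/4}$ and $\|(\bar e+\bar u)r\|_{3/2}\prec\tT^2R^{-1/4}$. Also $\|S_\mu|r|^2\|_{3/2}\lesssim\mu\|r\|_2^2\le\tT^2R^{-1/4}$.

(d) The interference term $\bar\phi u$ is not small before filtering. Comparison of the Fourier supports gives
\[
S_\mu(\bar\phi u)=S_\mu\big(\overline{S_{8\mu}\phi}\;u\big)+S_\mu\big(\overline{(1-S_{8\mu})\phi}\;(1-S_\mu)u\big).
\]
The first term is $\prec\tT R^{-5/8}$ in $L^2$ by (\ref{Pb}). In the second, $\|(1-S_\mu)u\|_2\lesssim R^{-1/4}$. Its $b$ part is thus $\prec R^{-1/4}$ in $L^2$, and its $e$ part is $\prec\tT R^{-1/4}$ in $L^{3/2}$.

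Altogether $\|\nabla\Upsilon\|_{L^3+L^\infty}\prec\tT^2R^{-1/4}$, which implies the bound in (\ref{ueq}).

Let ${\cal E}_R$ be the energy $\cal E$ with $V_R$ in place of $|x|^2/6$. By (\ref{ueq}), $\frac d{dt}{\cal E}_R(u)=-\int\nabla\Upsilon\cdot{\rm Im}(\bar u\nabla u)$. Consequently
\begin{equation}
|{\cal E}_R(u(t))-{\cal E}_R(A_0)|\lesssim T^3\eps^{1/4-\eta}\le\eps^{2\eta}.
\label{en}
\end{equation}
Hardy's inequality gives ${\cal E}_R(u)\ge\frac12\|\nabla u\|_2^2-CM_S^{3/2}\|\nabla u\|_2$. Hence $\|u\|_{H^1}\le K_0/2$, if $K_0$ is large and then $R$ is large.

All five bounds are now improved, so they hold on $[0,T]$. This proves Theorem~\ref{th1}(iii). Statement (i) follows from (\ref{Pb}) and (\ref{rb}). Statement (ii) follows from (\ref{split}), (\ref{boot}) and (\ref{Pc}).

\subsection{Convergence to the effective SPE}

We prove Theorem~\ref{th1}(iv). Conservation of $\cal E$ bounds $\|A\|_{H^1}+\|xA\|_2$. The continuity equation and (\ref{E2}) then bound $\partial_t(G*|A|^2)$ in $L^3$. Differentiating (\ref{eff}) in time gives $\|\partial_tA\|_2\lesssim T$, and the equation itself then gives $\||x|^2A\|_2\lesssim T$.

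Let $\bar\Upsilon(t)$ be the mean of $\Upsilon$ on the unit cube at the origin, and let $\iota=T^2\eps^{1/4-\eta}$. By Poincar\'e's inequality, on the unit cube centered at $n\in\mathbb Z^3$ the function $\Upsilon$ differs from its mean by $O(\iota)$ in $L^3$. This mean differs from $\bar\Upsilon$ by $O(|n|\iota)$. Summing over cubes, we get
\[
\|(\Upsilon-\bar\Upsilon)A\|_2\lesssim\iota\,(\|A\|_{H^1}+\|xA\|_2)\lesssim\iota .
\]
Put $v=u\exp\big(i\int_0^t(V_0(0)+\bar\Upsilon)\big)-A$. Hardy's inequality gives $\|G*(|u|^2-|A|^2)\|_\infty\lesssim\|v\|_2$. By (\ref{trap}),
\[
|\langle v,(V_R-|x|^2/6)A\rangle|\lesssim R^{-1}\|xv\|_2\,\||x|^2A\|_2\lesssim T^2/R .
\]
Subtracting (\ref{eff}) from (\ref{ueq}), we find $\frac d{dt}\|v\|_2^2\lesssim\|v\|_2^2+\iota^2+T^2/R$. Gronwall's lemma completes the proof of Theorem~\ref{th1}. \hfill$\square$

\subsection{Orbital stability}

We prove Theorem~\ref{th2} by the compactness argument of Cazenave and Lions \cite{CL}. Let $X_u=M^{-1}\int x|u|^2$. The total self-force vanishes, so (\ref{ueq}) and (\ref{trap}) give
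\[
|\ddot X_u+X_u/3|\lesssim R^{-1}\|xu\|_2^2+\iota\lesssim\iota .
\]

A function $v$ of mass $M$, center $Y$ and momentum $Mk$ satisfies
\begin{equation}
{\cal E}(v)={\cal E}\big(v(\cdot+Y)e^{-ik\cdot x}\big)+M\big(|k|^2/2+|Y|^2/6\big).
\label{kohn}
\end{equation}
In particular, every minimizer has zero center and zero momentum. Thus $X_u$ and $X$ have the same initial data, and $|X_u-X|+|\dot X_u-\dot X|\lesssim T\iota\le\eps^{2\eta}$.

Take any sequence $\eps_n\to0$, any realizations in the good events, and any times $t_n\le T_n$. Let $u_n=u(t_n)$. Along a subsequence, $(X(t_n),\dot X(t_n))\to(Y,k)$. By (\ref{en}), both $\|u_n\|_{H^1}$ and $\int V_{R_n}|u_n|^2$ are bounded. By (\ref{trap}), a further subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^2\cap L^{12/5}$. For $1\le L\le R_n$,
\[
\int_{|x|>L}|x||u_n|^2\lesssim L^{-1}+T_n^2/R_n .
\]
Hence $v$ has mass $M$, center $Y$ and momentum $Mk$.

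Lower semicontinuity, Fatou's lemma and (\ref{en}) give ${\cal E}(v)\le{\cal E}(A_0)$. The quantity $|\dot X|^2/2+|X|^2/6$ is constant in time. By (\ref{kohn}), $v(\cdot+Y)e^{-ik\cdot x}$ therefore belongs to ${\cal G}_M$, and ${\cal E}(v)={\cal E}(A_0)$. This equality forces $\|\nabla u_n\|_2\to\|\nabla v\|_2$, so the convergence is strong in $H^1$. Since the sequences were arbitrary, Theorem~\ref{th2} follows. \hfill$\square$

\section{Discussion and open extensions}

We have shown that the hidden soliton is a feature of individual solutions of the three-dimensional SPE. The self-averaging assumed in Refs.~\cite{GBFP1,GBFP2} is here a theorem. The terms omitted from the multi-scale expansion are bounded by (\ref{ueq}), and they cannot destroy the soliton during a number of orbital periods that grows as a power of $1/\eps$.

The exponent $1/12$ comes from the force $\eps^{1/4}$ and three integrations in time, one each for the remainder, the IS and the soliton. We do not expect it to be optimal. The kinetic evaporation rate of a light soliton in Ref.~\cite{CSX} scales as $\eps^4$ in our units. This suggests a lifetime of order $\eps^{-4}$, which we have not proved.

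Three other limitations should be noted. The initial state is prepared, so we do not describe how the soliton forms from the gravitational instability. Theorem~\ref{th2} concerns the set of ground states and gives no rate for the shape of the soliton. The proof is also specific to three dimensions, because in lower dimensions the long-wavelength fluctuations of the potential are too large for the estimates of Sec.~\ref{sec:sol} to close.

\appendix

\section{Confinement of the spectrum}
\label{app:A}

We prove Lemma~\ref{l1}. Let $L=\tilde H+CR^2$, with $C$ such that $L\ge R^2$. We have $|\partial^\alpha S_\Lambda V_0|\lesssim R^{2+|\alpha|}$ for every $\alpha$. After rescaling lengths by $R$, elliptic regularity shows that $\|L^mv\|_2$ and $\|(R^2-\nabla^2)^mv\|_2$ are equivalent, uniformly in $R$, for each integer $m$.

Every term of the commutator $[L^m,W]$ contains a derivative of $W$. Bernstein's inequality gives $\|\partial^\alpha W\|_\infty\lesssim R^{|\alpha|-1}\|\nabla W\|_\infty$ for $|\alpha|\ge1$. Thus
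\[
\|[L^m,W]v\|_2\le C_mR^{-1/4}\|L^mv\|_2 .
\]
Since $TR^{-1/4}\le1$, it follows that $\|L^mU_W(t)L^{-m}\|\le C_m'$. The case $m=1$ shows that $U_W\Pi$ maps $L^2$ into $H^2$ with norm $O(R^2)$.

Choose a smooth compactly supported function $\omega$ equal to one on $[-1,0]$, so that $\Pi=\omega(H_0/R^2)\Pi$. The operators $H_0/R^2$ and $\tilde H/R^2-w_\infty$ differ by
\[
R^{-2}\|(1-S_\Lambda)V_0\|_\infty\lesssim(R\Lambda)^{-4}=R^{-6}.
\]
By the Fourier representation of $\omega$ and Duhamel's formula, $\omega(H_0/R^2)$ differs from $\tilde\Pi=\omega(\tilde H/R^2-w_\infty)$ by $O(R^{-6})$ in norm. On the other hand,
\[
\|(1-S_P)U_W\tilde\Pi\|\lesssim(R/P)^{2m}\le R^{-6}\qquad\mbox{for }m\ge3/\delta .
\]
This proves the $L^2$ bound. The other two bounds follow from $\|v\|_{H^1}\le\|v\|_2^{1/2}\|v\|_{H^2}^{1/2}$ and $\|v\|_\infty\lesssim\|v\|_2^{1/4}\|v\|_{H^2}^{3/4}$.

\section{Gaussian moments}
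\label{app:B}

We prove Lemma~\ref{l2}. For a locally Lipschitz function $Y(\zeta)$, a matrix $\sf A$ and $m\ge2$, we use the Maurey-Pisier inequality \cite{Pisier} and the Hanson-Wright inequality \cite{RV}:
\begin{equation}
[Y-\mathbb EY]_m\lesssim\sqrt m\,\big[|\nabla_\zeta Y|\big]_m,\qquad[\langle\zeta,{\sf A}\zeta\rangle-\Tr{\sf A}]_m\lesssim\sqrt m\,\|{\sf A}\|_{HS}+m\|{\sf A}\| .
\label{gauss}
\end{equation}
Write $\xi={\sf B}\zeta$ and $\xi'={\sf B}'\zeta$. By (\ref{gamma0}),
\begin{equation}
\|{\sf B}\|\lesssim R^{-3/2},\qquad\|{\sf B}\|_{HS}\lesssim R^{3/2},\qquad\mathbb E|\xi(x)|^2\lesssim(P/R)^3\prec1,
\label{Bb}
\end{equation}
and the same bounds hold for ${\sf B}'$. For a function $O(x)$ we have $\int O\tilde F=\langle\zeta,{\sf A}\zeta\rangle-\Tr{\sf A}$, with ${\sf A}={\sf B}'^*O{\sf B}$.

\subsection{Supremum norms}

Let $q=\log R$. For each of the fields $\xi$, $S_{8\mu}\xi$, $S_\mu\tilde F$ and $\langle\chi_{x,k},\xi\rangle$, the supremum is at most a constant times the $L^q$ norm. For the first three this is Bernstein's inequality. For the last it follows from the reproducing formula for coherent states.

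For $m\ge q$, Minkowski's inequality bounds $[\|\cdot\|_q]_m$ by the $L^q$ norm of the pointwise moment $[\,\cdot\,]_m$. Moreover, a function bounded by $\sigma$ whose $L^2$ norm is at most $R^C\sigma$ has $L^q$ norm $O(\sigma)$.

The three Gaussian fields have standard deviations $\lesssim(P/R)^{3/2}$, $(\mu/R)^{3/2}$ and $R^{-3/2}$, respectively. Their integrated variances are $O(R^3)$. This gives the stated bounds on $S_{8\mu}\xi$ and on the spectrogram. It also gives $\mathbb E\|\xi\|_\infty\le b_*$ for some $b_*\prec1$ independent of $J$.

For $S_\mu\tilde F(x)$, take for $O$ the kernel of $S_\mu$ centered at $x$. By (\ref{Bb}), the corresponding matrix satisfies
\[
\|{\sf A}_x\|_{HS}\le\|{\sf B}'\|\,\|O{\sf B}\|_{HS}\prec(\mu/R)^{3/2},\qquad\|{\sf A}_x\|\lesssim(\mu/R)^3,\qquad\int\|{\sf A}_x\|_{HS}^2\,dx\lesssim\mu^3 .
\]
The second inequality in (\ref{gauss}) then gives the claim.

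\subsection{Quadratic norms}

Let $\cal B$ be the ball of radius $2b_*$ centered at zero, and let $Y_0={\rm dist}_{L^2}(\xi,{\cal B})$. This function of $\zeta$ is $\|{\sf B}\|$-Lipschitz, and it vanishes with probability at least $1/2$. By (\ref{gauss}), $[Y_0]_m\lesssim\sqrt m\,R^{-3/2}$. Similarly $[\|\xi\|_2]_m\lesssim R^{3/2}+\sqrt m\,R^{-3/2}$.

Now let $Y=\|S_\lambda\tilde F\|_2$. Each Fourier component of $\tilde F$ has variance $\|{\sf B}'^*e^{-ik\cdot x}{\sf B}\|_{HS}^2\lesssim1$. Hence $\mathbb EY\lesssim\lambda^{3/2}$.

By duality, $Y$ is a supremum of ${\rm Re}\int O\tilde F$ over a set of functions with $\|O\|_2\le1$ and $\|O\|_\infty\lesssim\lambda^{3/2}$. Therefore
\[
|\nabla_\zeta Y|\lesssim R^{-3/2}\sup_O\big(\|O\xi\|_2+\|O\xi'\|_2\big),\qquad\|O\xi\|_2\lesssim\min\big(b_*+\lambda^{3/2}Y_0,\ \lambda^{3/2}\|\xi\|_2\big).
\]
It follows that $[|\nabla_\zeta Y|]_m\prec\min(\lambda,1/R)^{3/2}+\sqrt m\,\lambda^{3/2}R^{-3}$. The first inequality in (\ref{gauss}) completes the proof.

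\section{Second variation at the polytrope}
\label{app:C}

We prove Lemma~\ref{l3}. Translate by $z$ and write $a=a_z$. In (\ref{dual}) choose $v=a-\bar a$, where $\bar a$ is the mean of $a$ on $\partial B$, and $\theta=\int\varrho_0v/(\kappa Z(w))$. Both $\bar a$ and $\theta$ are $O(\|\nabla a\|_2)$.

We expand (\ref{dual}) to second order. The Taylor remainder in the integrand of $Z(w+v)$ is $O(|v|^3+|v|^{p+1})$ on $2B$. Outside $2B$ it is $O(|a|^6)$, because there $w-\bar a\le-c$ and $p+1<6$. Its integral is thus $O(\|\nabla a\|_2^3)$. Using $\int a(\varrho-\varrho_0)=\|\nabla a\|_2^2$, we obtain
\begin{align}
&{\cal F}\ge\tfrac12{\cal Q}(a)-C\|\nabla a\|_2\big(|\delta M|+|\delta{\cal C}|\big)-C\|\nabla a\|_2^3,\label{FQ}\\
&{\cal Q}(a)=\|\nabla a\|_2^2-p\int_Bw^{p-1}v^2+\Big(p-\frac3{2p-1}\Big)\frac{(\int_Bw^pv)^2}{\int_Bw^{p+1}} .
\end{align}
The last coefficient equals $(\kappa-1)(p+1)/\kappa$. We now show that ${\cal Q}\ge0$, with kernel spanned by the $\partial_iw$. The form separates in spherical harmonics.

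\subsection{Nonradial perturbations}

For angular momentum $l\ge1$, $\cal Q$ is the form of $-\nabla^2-pw_+^{p-1}$. For $l=1$ the radial derivative $w'$ is a zero mode, and it has no zeros for $|y|>0$. The ground-state representation shows that this sector is nonnegative, with kernel spanned by the $\partial_iw$. The larger centrifugal term makes the sectors $l\ge2$ strictly positive.

\subsection{Radial perturbations}

Here $v$ vanishes on $\partial B$. On $B$, write $v=\alpha w+v_\perp$ with $\int_Bw^pv_\perp=0$. Then
\[
{\cal Q}(a)=\int_{\mathbb R^3\setminus B}|\nabla a|^2+\alpha^2\Big(1-\frac3{2p-1}\Big)\int_Bw^{p+1}+\int_B\big(|\nabla v_\perp|^2-pw^{p-1}v_\perp^2\big).
\]
The coefficient of $\alpha^2$ is positive because $p>2$.

Since $p<5$, the quotient $\|\nabla v\|_2^2/\|v\|_{p+1}^2$ has a positive minimizer among radial functions in $H_0^1(B)$. By scaling and uniqueness for the Emden equation, this minimizer is a multiple of $w$. Its second variation shows that the last integral above is nonnegative.

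If that integral vanishes, then $-\nabla^2v_\perp-pw^{p-1}v_\perp$ is a multiple of $w^p$. Testing against $w$ shows that the multiple is zero. The regular radial solutions of the resulting equation are the multiples of $y\cdot\nabla w+2w/(p-1)$, and this function does not vanish on $\partial B$. Hence $v_\perp=0$, and the radial sector is strictly positive.

\subsection{Coercivity}

Let $\ell_i[a]=\int\nabla\ell_i\cdot\nabla a$. These functionals satisfy $\ell_i[\partial_jw]=-M_0\delta_{ij}$, so they detect the kernel of $\cal Q$. Since $\cal Q$ differs from $\|\nabla a\|_2^2$ by a compact form, we have
\[
{\cal Q}(a)+\sum_i\ell_i[a]^2\ge c\|\nabla a\|_2^2 .
\]
For small $z$, the definition of $z$ gives $\int\ell\,(\varrho-\varrho_z)=0$ in the original coordinates. After the translation this reads $\int\nabla\ell_i(\cdot+z)\cdot\nabla a=0$. Hence $|\ell_i[a]|\lesssim|z|\,\|\nabla a\|_2$.

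For small $|z|$ and $\|\nabla a\|_2$, Eq.~(\ref{FQ}) therefore yields ${\cal F}\ge c'\|\nabla a\|_2^2-C(\delta M^2+\delta{\cal C}^2)$. As ${\cal D}_z={\cal F}+\frac12\|\nabla a\|_2^2$, the lemma follows.

\section{Deficit of the initial state}
\label{app:D}

We prove Lemma~\ref{l4} with the commutator sum rules of Harrell and Stubbe \cite{HS,Stubbe}. Since $Ef(E)+c(f(E))=-g(E)$, the deficit of $f(H)$ is $Z(w)-{\cal Z}(h)$, where ${\cal Z}(h)=h^3\Tr g(H)$. The leading-order Weyl law states that ${\cal Z}(h)\to Z(w)$ as $h\to0$. It therefore suffices to show that $|{\cal Z}'(h)|\lesssim h$.

In this appendix $(E_j,\varphi_j)$ denote the negative eigenpairs of $H$. They lie below the essential spectrum, so the $\varphi_j$ decay exponentially. Let $K_j=\frac{h^2}2\|\nabla\varphi_j\|_2^2$. The Hellmann-Feynman formula gives
\[
{\cal Z}'(h)=h^2\sum_j\big[3g(E_j)+2g'(E_j)K_j\big].
\]
Let $m_j$ be the sum over $i=1,2,3$ of the spectral measures of $H$ in the vectors $y_i\varphi_j$. We have
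\[
(H-E_j)y_i\varphi_j=-h^2\partial_i\varphi_j,\qquad(H-E_j)^2y_i\varphi_j=-h^2(\partial_iw)\varphi_j .
\]
The first, second and fourth moments of $E-E_j$ under $m_j$ are thus $3h^2/2$, $2h^2K_j$ and $O(h^4)$. Consequently
\[
{\cal Z}'(h)=2\sum_j\int\Phi(E_j,E)\,dm_j(E),\qquad\Phi(E',E)=(E-E')g(E')+\tfrac12(E-E')^2g'(E').
\]
The part with $E<0$ is a double sum with symmetric weights. For $E\ge0$ we have $\Phi(E,E_j)=0$. In both cases it is enough to bound
\[
\Phi(E',E)+\Phi(E,E')=(E-E')\Big[g(E')-g(E)+\tfrac12(E-E')\big(g'(E)+g'(E')\big)\Big].
\]
The bracket is the error of the trapezoidal rule for $g'$. Since $\kappa\ge3$, the derivative $g'''$ is bounded on $[-1,\infty)$, and the whole expression is $O(|E-E'|^4)$. There are $O(h^{-3})$ negative eigenvalues, so $|{\cal Z}'|\lesssim h$. This proves ${\cal D}_0\lesssim h^2$.

Finally, apply (\ref{dual}) with a constant $v$, where $v$ and $\theta$ are small. This gives ${\cal D}_0\ge v\,\delta M-\theta\,\delta{\cal C}-C(v^2+\theta^2)$. Taking $|v|=|\theta|=h$ with suitable signs yields $|\delta M|+|\delta{\cal C}|\lesssim h$.

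\end{document}
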